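\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\br}{\bar r}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\allowdisplaybreaks[1]

\title[The optimal aspect ratio for enclosing rectangles]{The Optimal Aspect Ratio in the Enclosing-Rectangle Bound for the First Neumann Eigenvalue}
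\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Sun and Wang showed that the first nonzero Neumann eigenvalue of a planar
convex domain is at least that of a minimum-area enclosing rectangle whenever
the aspect ratio of the rectangle is at most $0.4434\ldots$, and they asked for
the optimal threshold. We prove that it is the explicit constant
$r_*\approx0.457993$ at which their trapezoid counterexamples begin. The
inequality holds up to and including $r_*$, with equality only for the
rectangle, and it fails for every larger ratio. We also obtain a stability
estimate in terms of the missing area, whose optimal exponent is two below the
threshold and three at the threshold, and we show that the worst loss at a
ratio $r>r_*$ has order $(r-r_*)^3$. The proof corrects the sectional flux of a
test function by a stream function that is exact to leading order for nearly
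rectangular trapezoids.
\end{abstract}
\maketitle

\section{Introduction}

For a bounded open convex set $\Omega\subset\R^2$, let $\mu_1(\Omega)$ be the
least positive number $\mu$ for which the problem
\[
\begin{cases}
-\Delta u=\mu u&\text{in }\Omega,\\
\partial_{\mathbf n}u=0&\text{on }\partial\Omega
\end{cases}
\]
has a nontrivial weak solution. Equivalently,
\[
\mu_1(\Omega)=\min\left\{\int_\Omega|\nabla u|^2:\
u\in H^1(\Omega),\ \int_\Omega u=0,\ \int_\Omega u^2=1\right\}.
\]

The two classical geometric bounds for $\mu_1$ are the upper bound of Szeg\H{o}
and Weinberger \cite{Szego54,Weinberger56} in terms of the area, and the lower
bound $\mu_1(\Omega)\ge\pi^2/\diam(\Omega)^2$ of Payne and Weinberger
\cite{PW60}. Remainder terms for the latter that involve the width appear in
the work of Amato, Bucur and Fragal\`a \cite{ABF24} and of Wang and Xu
\cite{WX24}. One cannot in general bound $\mu_1$ from below by the eigenvalue
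of a larger convex set. This failure of monotonicity is studied in
\cite{FK25,CFHLLS25}, and it is already visible for a thin domain placed along
the diagonal of a rectangle.

Li, Sun and Wang \cite{LSW26} recently found that monotonicity is restored for
a well-chosen rectangle. Let $R$ have the least area among the rectangles, of
any orientation, that contain $\overline\Omega$, and let $L\ge W$ be its side
lengths. They proved that $\mu_1(\Omega)\ge\pi^2/L^2$ if $W/L\le\rho$, where
$\rho\approx0.443485$ solves $\pi\rho\cot(\pi\rho)=1/4$. They also introduced
the function
\begin{equation}\label{eq:C}
\cC(r)=\frac{8r}{\pi}\left\{\cot(\pi r)-2\sum_{k=1}^\infty
\frac{\coth\bigl(\pi r\sqrt{4k^2-1}\bigr)}{(4k^2-1)^{5/2}}\right\},
\qquad 0<r<\tfrac12,
\end{equation}
which has a single zero $r_*\approx0.457993$, and showed that the trapezoids
\begin{equation}\label{eq:trapezoid}
\Omega_{r,s}=\{(x,y):0<x<1,\ 0<y<r(1-sx)\}
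\end{equation}
violate the inequality when $r_*<r<1/2$ and $s>0$ is small. The position of the
optimal threshold within $[\rho,r_*]$ was left open. Our main result settles
this question.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be bounded, open and convex, and let $L\ge W$ be the side
lengths of a minimum-area enclosing rectangle $R$ of $\Omega$. If
$W/L\le r_*$, then
\[
\mu_1(\Omega)\ge\frac{\pi^2}{L^2}=\mu_1(\Int R),
\]
with equality only for $\Omega=\Int R$. For each $r\in(r_*,1]$, the inequality
fails for some $\Omega$ and $R$ with $W/L=r$.
\end{theorem}

The same proof gives estimates of optimal order on both sides of the threshold.

\begin{theorem}\label{thm:quant}
There are absolute constants $c,C>0$ with the following property. Let $\Omega$
and $R$ be as above, and put $r=W/L$ and $\eps=1-|\Omega|/|R|$. Then
\begin{align}
L^2\mu_1(\Omega)&\ge\pi^2+c\,\eps^2(r_*-r+\eps)&&\text{if }r\le r_*,
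\label{eq:below}\\
L^2\mu_1(\Omega)&\ge\pi^2-C(r-r_*)^3&&\text{if }r>r_*.\label{eq:above}
\end{align}
For the trapezoids \eqref{eq:trapezoid}, the reverse of \eqref{eq:below} holds
with another constant when $1/4\le r\le r_*$ and $s$ is small. The reverse of
\eqref{eq:above} holds with another positive constant for every $r\in(r_*,1]$
and a suitable $s$.
\end{theorem}

\begin{remark}
Minimality of the area enters the lower bounds only through
Lemma~\ref{lem:contact}. They therefore hold for every circumscribed rectangle
whose long sides touch $\overline\Omega$ at two points with longitudinal
separation at most $W^2/L$. The decimal constants below are rounded values of
elementary expressions, and no step relies on a computer.
\end{remark}

We work in the framework of \cite{LSW26}. The contact lemma, the flux identity,
the shear estimate and the trapezoid test functions come from that paper, and we
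reprove them in the form needed here. The transverse estimate of \cite{LSW26}
treats each vertical section separately. On a trapezoid this loses a term
quadratic in the slope, which accounts for the difference between $\rho$ and
$r_*$. We recover that term by adding a divergence-free field to the flux, in
the spirit of the classical complementary energy method \cite{PS47}. Since
$\cC(r_*)=0$, the quadratic terms then cancel exactly, and the main task is to
show that the cubic remainder is positive for all convex domains that could
violate the inequality.

Section~\ref{sec:prelim} fixes the notation and locates $r_*$. In
Section~\ref{sec:flux} we construct the stream function and derive the corrected
flux inequality. Its remainder is estimated in Section~\ref{sec:remainder}, and
the theorems are proved in Section~\ref{sec:proof}. The appendix treats the
trapezoids. The letters $c,C$ denote positive absolute constants that may vary
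from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contact separation}

An open convex subset $\Omega$ of $R_r=[0,1]\times[0,r]$ is called
\emph{inscribed} if its closure meets all four sides. In that case
\[
\Omega=\{(x,y):0<x<1,\ a(x)<y<b(x)\},\qquad h=b-a,
\]
where $a$ and $-b$ are convex and continuous on $[0,1]$, $\min a=0$ and
$\max b=r$. We write $\nu_a=a''$, $\nu_b=-b''$ and $\nu=\nu_a+\nu_b$ for the
associated nonnegative measures on $(0,1)$. With $\hat x=\min\{x,1-x\}$,
convexity gives
\begin{equation}\label{eq:slopes}
|a'|,|b'|\le\frac r{\hat x},\qquad \frac{|h'|}{h}\le\frac1{\hat x}.
\end{equation}
Let $d=\dist(\{a=0\},\{b=r\})$ be the distance between the two contact intervals.

\begin{lemma}[{\cite[Lemma 2.1]{LSW26}}]\label{lem:contact}
If $R_r$ is a minimum-area enclosing rectangle of $\Omega$, then $d\le r^2$.
\end{lemma}

\begin{proof}
Suppose $d>0$. After a reflection,
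$\alpha=\max\{a=0\}<\beta=\min\{b=r\}$. As $\vartheta\downarrow0$, the function
$y\cos\vartheta-x\sin\vartheta$ has maximum $r-\beta\vartheta+o(\vartheta)$ and
minimum $-\alpha\vartheta+o(\vartheta)$ on $\overline\Omega$. The oscillation of
$x\cos\vartheta+y\sin\vartheta$ is at most $1+r\vartheta$. Minimality gives
$(1+r\vartheta)(r-d\vartheta+o(\vartheta))\ge r$, and so $d\le r^2$.
\end{proof}

We also note that a vertical stretch $(x,y)\mapsto(x,ky)$ with $k\ge1$ preserves
$d$ and $\eps$ and does not increase $\mu_1$. Indeed, it replaces
$u_x^2+u_y^2$ by $u_x^2+k^{-2}u_y^2$ in the Rayleigh quotient.

\subsection{One-dimensional inequalities}

Let $\phi(x)=\sin(\pi x)$, and let $\norm{\cdot}$ denote the norm of $L^2(0,1)$.
For $z\in H_0^1(0,1)$ we have Hardy's inequality $\norm{z/\hat x}\le C\norm{z'}$
and the ground state identity
\[
E:=\norm{z'}^2-\pi^2\norm z^2=\int_0^1\phi^2|(z/\phi)'|^2.
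\]
We split $E=E_-+E_+$ according to the two halves of the interval in the last
integral, and we set
\[
\lambda=z(1/2),\qquad \zeta=z-\lambda\phi.
\]
Replacing $z$ by $\zeta$ does not change $E$. As $\zeta$ vanishes at $0$, $1/2$
and $1$, we have $\norm{\zeta'}\ge2\pi\norm\zeta$. Therefore
\begin{equation}\label{eq:zeta}
\norm\zeta^2\le\frac{E}{3\pi^2},\qquad\norm{\zeta'}^2\le\frac43E.
\end{equation}
For $0<x\le y\le1/2$, the Cauchy--Schwarz inequality applied to
$\int_x^y(z/\phi)'$ gives
\begin{equation}\label{eq:two-point}
\left|z(x)-\frac{\phi(x)}{\phi(y)}z(y)\right|^2
\le\frac{\sin(\pi x)\sin(\pi(y-x))}{\pi\sin(\pi y)}E_-
\le\min\Bigl\{x,\frac y\pi\Bigr\}E_-.
\end{equation}
In the last step we used that the fraction is at most
$\tan(\pi y/2)/(2\pi)\le y/\pi$. Taking $y=1/2$ and arguing symmetrically on the
right half, we obtain $\zeta^2\le E/(2\pi)$, and hence
\begin{equation}\label{eq:sup}
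\max z^2\le1.16(\lambda^2+E).
\end{equation}
Finally, $\int_0^1(x-\frac12)\phi^2=0$ and
$\norm{(x-\frac12)\phi}^2=\frac1{24}-\frac1{4\pi^2}<0.13^2$. It follows that
\begin{equation}\label{eq:moment}
\left|\int_0^1(x-\tfrac12)z^2\right|\le0.28\norm\zeta
\qquad\text{if }\lambda=1\text{ and }\norm\zeta\le0.04.
\end{equation}

\subsection{Bounds for the constant \texorpdfstring{$r_*$}{r*}}

For $0<\eta<1$, define
\begin{align*}
K(\eta)&=\frac{\pi\eta\cot(\pi\eta)-\frac14}{\eta^2}
=\frac3{4\eta^2}-\sum_{n\ge1}\frac2{n^2-\eta^2},\\
A(\eta)&=\frac{2\pi}\eta\tan\frac{\pi\eta}2
=\sum_{n\text{ odd}}\frac8{n^2-\eta^2}.
\end{align*}
The function $A$ is increasing and $A\ge\pi^2$. We write $K_-=\max\{-K,0\}$.

\begin{lemma}\label{lem:constants}
The function $\cC$ is $C^1$ on $(0,1/2)$, satisfies $\cC'<0$, and has a zero
$r_*$. There is $r_1>r_*$ such that, for every $\br\in[r_*,r_1]$ and
$\delta=-K(\br)$,
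\begin{equation}\label{eq:numbers}
0.457<\br<0.459,\qquad 0<\delta<0.288,\qquad A(\br)<12.1,\qquad
\tfrac14\br^2A(\br)<0.632.
\end{equation}
Moreover,
\begin{equation}\label{eq:K}
K(\eta)\ge-\delta+18(\br-\eta)\quad(0<\eta\le\br),\qquad
\int_0^{\br}K_-\le k_0:=0.00231.
\end{equation}
\end{lemma}

\begin{proof}
With $t_k=\pi r\sqrt{4k^2-1}$, we have
\begin{equation}\label{eq:C2}
\cC(r)=\frac8{\pi^2}\left\{\pi r\cot(\pi r)
-2\sum_{k\ge1}\frac{t_k\coth t_k}{(4k^2-1)^3}\right\}.
\end{equation}
The derivative of $t\cot t$ is negative on $(0,\pi/2)$, and that of $t\coth t$ is
positive and bounded on $(0,\infty)$. Thus $\cC$ is $C^1$ and $\cC'<0$.

Let $\Sigma(r)$ be twice the series in \eqref{eq:C}, and let
$0.457\le r\le0.459$. Then $1.0136<\coth t_1<1.014$, so the first term of
$\Sigma$ lies in $(0.13004,0.1301)$. For $k\ge2$ we have $1<\coth t_k<1.0001$.
The second and third terms add up to a number in $(0.00257,0.00258)$, and the
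remaining ones to less than $2.001\sum_{k\ge4}(2k-1)^{-5}<0.0002$. Hence
$0.1325<\Sigma(r)<0.133$. Since $\cot(0.457\pi)>0.135$ and
$\cot(0.459\pi)<0.13$, there is a zero $r_*\in(0.457,0.459)$, and
$0.1325<\cot(\pi r_*)<0.133$. Consequently
\[
0.19<\pi r_*\cot(\pi r_*)<0.2,\qquad
\tan\frac{\pi r_*}2=\sqrt{1+\cot^2(\pi r_*)}-\cot(\pi r_*)<0.8763.
\]
This gives \eqref{eq:numbers} for $\br=r_*$, and by continuity on an interval
$[r_*,r_1]$.

Next, $-K'(\eta)\ge\frac32\eta^{-3}+4\eta(1-\eta^2)^{-2}$. The first term exceeds
$18$ when $\eta\le0.43$. When $0.43\le\eta\le0.459$, the two terms exceed $15.5$
and $2.5$. This proves the first inequality in \eqref{eq:K}, and the second
follows because $\delta^2/36<k_0$.
\end{proof}

We fix $\br\in[r_*,r_1]$ from now on. Only $\br=r_*$ is needed for
Theorem~\ref{thm:main}. We call $\Omega$ \emph{admissible} if it is inscribed in
some $R_r$ with $r\le\br$ and if $d\le\br^2$. In particular, $d<0.211$.

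\section{Flux inequalities}\label{sec:flux}

In this section and the next, $\Omega$ is admissible. We parametrize its vertical
sections by $y=a(x)+th(x)$ with $0<t<1$, and put
\[
\theta(x,t)=(1-t)a'(x)+tb'(x).
\]

\subsection{The flux identity}

For $z\in H_0^1(0,1)$, set
\[
M=\int_0^1\Bigl(z'+\frac{h'}{2h}z\Bigr)^2,\qquad
V=\frac12\int_{(0,1)}\frac{z^2}h\,d\nu,\qquad \cE=E+V.
\]
By \eqref{eq:slopes} and Hardy's inequality, $M\le C\norm{z'}^2$. For
$z\in C_c^\infty(0,1)$, an integration by parts gives
\begin{equation}\label{eq:flux-identity}
M=\pi^2\norm z^2+\cE+\frac34\int_0^1\Bigl(\frac{h'}h\Bigr)^2z^2.
\end{equation}
In particular $V\le C\norm{z'}^2$. By density, $V$ is a continuous quadratic form
on $H_0^1(0,1)$ and \eqref{eq:flux-identity} holds on that space.

Given $u\in H^1(\Omega)$ with mean zero, let $m(x)$ be its mean over the section
at $x$, and define
\[
w=u-m,\qquad F(x)=-\int_0^xhm,\qquad z=F/\sqrt h.
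\]
As in \cite{LSW26}, we call $z$ the normalized flux of $u$.

\begin{lemma}[{cf.\ \cite[Lemmas 3.1 and 3.2]{LSW26}}]\label{lem:flux}
The normalized flux lies in $H_0^1(0,1)$, and
\begin{equation}\label{eq:pairing}
M=\int_\Omega u^2-\int_\Omega w^2=\int_\Omega\frac Fh\,(u_x+\theta u_y).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sqrt h\,m\in L^2(0,1)$ and $F(0)=F(1)=0$. Concavity gives $h\le2h(x)$
on $(0,x)$ when $x\le1/2$, so $|z(x)|\le\sqrt2\int_0^x\sqrt h\,|m|$ there. The
same holds at the other end. Thus $z$ vanishes at $0$ and $1$, and
$z/\hat x\in L^2$ by Hardy's inequality. Since $z'+h'z/(2h)=-\sqrt h\,m$, we get
$z\in H_0^1(0,1)$ and $M=\int_0^1hm^2$. This is the first equality.

If $\psi$ is smooth on $\R^2$, its sectional mean
$\bar\psi(x)=\int_0^1\psi(x,a+th)\,dt$ is absolutely continuous, and
\[
\int_\Omega m\psi=\int_0^1F\bar\psi'=\int_\Omega\frac Fh\,(\psi_x+\theta\psi_y).
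\]
The field $(F/h)(1,\theta)$ is in $L^2(\Omega)$ by \eqref{eq:slopes}. We may
therefore let $\psi\to u$ in $H^1(\Omega)$.
\end{proof}

\subsection{The stream function}

Let $f_n=\sqrt2\int_0^1f(t)\sin(n\pi t)\,dt$ be the sine coefficients of
$f\in L^2(0,1)$. For $0<\eta<1$, define
\[
\norm f_\eta^2=\pi^2\sum_{n\ge1}\frac{n^2}{n^2-\eta^2}f_n^2,
\]
and let $\ip\cdot\cdot_\eta$ be the corresponding inner product. These norms
always act in the variable $t$, and they increase with $\eta$. The function $t$
has coefficients $\sqrt2(-1)^{n+1}/(n\pi)$, and we find
\[
\norm t_\eta^2=\norm{1-t}_\eta^2=\frac3{4\eta^2}-K(\eta),\qquad
\norm1_\eta^2=2\ip1t_\eta=A(\eta).
\]
Writing $\theta=a'+th'$, we deduce that
\begin{equation}\label{eq:theta}
\norm\theta_h^2=\Bigl(\frac3{4h^2}-K(h)\Bigr)h'^2+A(h)a'b'.
\end{equation}
Also $\norm t_{\br}<2$ by \eqref{eq:numbers}. Hence, for $p,q\in\R$ and
$\eta\le\br$,
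\begin{equation}\label{eq:affine}
\norm{(1-t)p+tq}_\eta\le2(|p|+|q|).
\end{equation}

\begin{lemma}\label{lem:stream}
There is a function $\Gamma\in C^1([0,1]^2)$, vanishing on the boundary of the
square, such that
\[
P(x)=\norm{\br\,\Gamma_x(x,\cdot)}_{\br},\qquad
Q(x)=\pi\norm{\Gamma_t(x,\cdot)}
\]
are symmetric about $x=1/2$ and satisfy $P\le0.8$, $Q\le2.02\,\phi$ and
\begin{equation}\label{eq:N}
N:=\int_0^1(P^2+Q^2)=\int_0^1\phi\,\ip t{\br\,\Gamma_x}_{\br}\,dx
=\frac\delta2+\frac{\cC(\br)}{2\br^2}.
\end{equation}
In particular, $N<0.144$ and $\norm P<0.38$.
\end{lemma}

\begin{proof}
Put $\kappa_n=\pi\sqrt{n^2-\br^2}/\br$ and
\[
\gamma_n(x)=\frac{\br}{\pi n^2}
\left(\frac{\sinh(\kappa_n(\frac12-x))}{\sinh(\kappa_n/2)}-\cos(\pi x)\right),
\qquad
\Gamma=\sum_{n\ge1}\frac{2(-1)^{n+1}}{n\pi}\gamma_n(x)\sin(n\pi t).
\]
Each $\gamma_n$ is odd about $1/2$, vanishes at $0$ and $1$, and solves
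\begin{equation}\label{eq:ode}
-\br^2\gamma_n''+\pi^2(n^2-\br^2)\gamma_n=-\br\phi'.
\end{equation}
Clearly $|\gamma_n|\le n^{-2}$. We have
$\kappa_n^2\coth^2(\kappa_n/2)\le\kappa_n^2+4<(\pi n/\br)^2$, so $\gamma_n'$ is a
difference of two functions with values in $[0,1/n]$. Thus $|\gamma_n'|\le1/n$,
and the series converges in $C^1$. Moreover,
$|\gamma_n|\le\min\{\hat x,1/4\}/n\le\phi/(2\sqrt2\,n)$. It follows that
\[
P^2=\sum_{n\ge1}\frac{2\br^2\gamma_n'^2}{n^2-\br^2}
\le\frac{2\br^2}{1-\br^2}\cdot\frac{\pi^4}{90}<0.64,\qquad
Q^2=2\pi^2\sum_{n\ge1}\gamma_n^2\le\frac{\pi^4}{24}\phi^2\le(2.02\,\phi)^2.
\]

Multiplying \eqref{eq:ode} by $2\gamma_n/(n^2-\br^2)$, integrating and summing,
we obtain
\[
N=\sum_{n\ge1}\frac{2\br}{n^2-\br^2}\int_0^1\phi\gamma_n'
=\int_0^1\phi\,\ip t{\br\,\Gamma_x}_{\br}\,dx.
\]
To evaluate the sum, let $p_j$ be the coefficients of $\phi$ in the basis
$1,\sqrt2\cos(j\pi x)$. They vanish for odd $j$, and
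\begin{equation}\label{eq:pj}
p_0=\frac2\pi,\qquad p_{2k}=-\frac{2\sqrt2}{\pi(4k^2-1)},\qquad
\sum_{j\ge0}p_j^2=\frac12.
\end{equation}
By \eqref{eq:ode}, the coefficients of $\gamma_n'$ in this basis are
$\br j^2p_j/(n^2+\br^2(j^2-1))$. Therefore
\begin{align*}
N&=\sum_{j\ge0}p_j^2\sum_{n\ge1}
\left(\frac2{n^2-\br^2}-\frac2{n^2+\br^2(j^2-1)}\right)\\
&=\frac3{8\br^2}+\frac\delta2-\frac4{\pi^2\br^2}
\left\{1-\pi\br\cot(\pi\br)+2\sum_{k\ge1}\frac{t_k\coth t_k-1}{(4k^2-1)^3}\right\},
\end{align*}
where $t_k=\pi\br\sqrt{4k^2-1}$ and we used
$\sum_{n\ge1}2/(n^2+q^2)=(\pi q\coth(\pi q)-1)/q^2$. Partial fractions give
$1-2\sum_{k\ge1}(4k^2-1)^{-3}=3\pi^2/32$. Comparison with \eqref{eq:C2} now
yields \eqref{eq:N}. The last assertion holds because $\cC(\br)\le0$.
\end{proof}

\subsection{The transverse estimate}

We transplant $\Gamma$ to $\Omega$ by means of the functions
\[
\xi=h\Gamma_x+\xi_1,\qquad \xi_1=\tfrac12h'\Gamma-\theta\Gamma_t.
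\]
We have $\norm{\Gamma(x,\cdot)}\le\norm{\Gamma_t(x,\cdot)}/\pi$ and
$(1+\frac1{2\pi})(1-\br^2)^{-1/2}<\frac43$. Hence
\begin{equation}\label{eq:xi}
\norm{h\Gamma_x}_h\le P,\qquad\norm{\xi_1}_h\le\tfrac43(|a'|+|b'|)Q.
\end{equation}
Both quantities are bounded in $x$, by \eqref{eq:slopes}. For $z\in H_0^1(0,1)$
and $s\in\R$, define
\begin{align}
\cG(0)&=\cE+\int_0^1K(h)h'^2z^2-\int_0^1A(h)a'b'z^2,\label{eq:G0}\\
\cG(s)&=\cG(0)+2s\int_0^1z\ip\theta\xi_h
-s^2\int_0^1\bigl(\norm\xi_h^2+Q^2\bigr).\label{eq:Gs}
\end{align}
The quantity $\cG(0)$ is the remainder estimated in \cite{LSW26}.

\begin{lemma}\label{lem:transverse}
Let $u\in H^1(\Omega)$ have mean zero and normalized flux $z$. Then, for every
$s\in\R$,
\[
\frac1{\pi^2}\int_\Omega|\nabla u|^2-\int_\Omega u^2\ge\cG(s).
\]
\end{lemma}

\begin{proof}
Let $G(x,y)=s\sqrt{h(x)}\,\Gamma(x,t)$ with $t=(y-a)/h$. Since $t_x=-\theta/h$,
\[
G_x=s\xi/\sqrt h,\qquad G_y=s\Gamma_t/\sqrt h.
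\]
The function $G$ is locally Lipschitz and tends to zero at $\partial\Omega$, and
$\nabla G\in L^2(\Omega)$ by \eqref{eq:xi}. Thus $G\in H_0^1(\Omega)$, which
implies $\int_\Omega(G_yu_x-G_xu_y)=0$. Adding this to \eqref{eq:pairing} gives
\[
M=\int_\Omega(Xu_x+Yu_y),\qquad
X=\frac{z+s\Gamma_t}{\sqrt h},\qquad Y=\frac{z\theta-s\xi}{\sqrt h}.
\]
Because $\Gamma_t$ has mean zero in $t$,
\[
2\int_\Omega Xu_x\le\frac1{\pi^2}\int_\Omega u_x^2+\pi^2\int_\Omega X^2
=\frac1{\pi^2}\int_\Omega u_x^2+\pi^2\norm z^2+s^2\int_0^1Q^2.
\]
On almost every section, let $f_n$ be the sine coefficients of
$t\mapsto\sqrt h\,u_y$. Then $\int_a^bu_y^2\,dy=\sum f_n^2$ and
$\int_a^bw^2\,dy=\sum h^2f_n^2/(\pi n)^2$. Consequently,
\[
2\int_a^bYu_y\,dy
\le\sum_{n\ge1}\frac{n^2-h^2}{\pi^2n^2}f_n^2+\norm{z\theta-s\xi}_h^2
=\int_a^b\Bigl(\frac{u_y^2}{\pi^2}-w^2\Bigr)dy+\norm{z\theta-s\xi}_h^2.
\]
We add the two estimates and use $\int_\Omega u^2=M+\int_\Omega w^2$ to get
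\[
\frac1{\pi^2}\int_\Omega|\nabla u|^2-\int_\Omega u^2
\ge M-\pi^2\norm z^2-\int_0^1\bigl(\norm{z\theta-s\xi}_h^2+s^2Q^2\bigr).
\]
By \eqref{eq:flux-identity} and \eqref{eq:theta}, the right-hand side is $\cG(s)$.
\end{proof}

\subsection{The shear estimate}

The next lemma is \cite[Lemma 3.3]{LSW26} with the constants adjusted to our
range of $r$. We repeat its proof for completeness.

\begin{lemma}\label{lem:shear}
For every $z\in H_0^1(0,1)$,
\begin{equation}\label{eq:shear}
\cG(0)\ge\frac1{15}\cE+\int_0^1K(h)h'^2z^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\int_0^1(a'b')_+z^2$. It suffices to show that $A(\br)S\le\frac{14}{15}\cE$,
and by density we may take $z\in C_c^\infty(0,1)$. If $d=0$, then $a$ and $-b$
have a common minimum point, so $S=0$. Otherwise we reflect so that
$\alpha=\max\{a=0\}<\beta=\min\{b=r\}$. Then $a',b'\ge0$ on $J=(\alpha,\beta)$,
and $a'b'\le0$ off $J$. On $J$ put
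\[
e=r-b,\qquad q=ae,\qquad\ell=ea'+ab'.
\]
Convexity gives
\[
a\le(x-\alpha)a',\qquad e\le(\beta-x)b',\qquad
a+(1-x)a'\le r,\qquad e+xb'\le r.
\]
The first two inequalities imply $q\le d^2a'b'/4$ and $\ell\le d\,a'b'$. The last
two imply $\ell\le r^2$, since
\[
(a+(1-x)a')(e+xb')-\ell=(xa'-a)((1-x)b'-e)\ge0.
\]

Extend $q$ by zero outside $J$. The jumps of $q'$ at $\alpha$ and $\beta$, when
these points are interior, are at most $e\nu_a\{\alpha\}$ and $a\nu_b\{\beta\}$.
Hence $q''\le e\nu_a+a\nu_b-2(a'b')_+$ as measures on $(0,1)$. We test this with
$z^2/2$ and use $eh,ah\le r^2/4$ to obtain
\[
S\le\frac{r^2}4V+\int_Jq'zz'.
\]
With $v=z/\phi$, another integration by parts gives
\[
\int_Jq'zz'=-\int_Jq(\phi\phi')'v^2
+\int_J\Bigl(q'-2q\frac{\phi'}\phi\Bigr)z\phi v'.
\]
The first term is at most $\pi^2\int_Jqz^2\le\pi^2d^2S/4$. For the second, the
bounds $-1/(1-x)\le\phi'/\phi\le1/x$ show that $e(a'-a\phi'/\phi)$ and
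$a(b'+e\phi'/\phi)$ are nonnegative. Their difference is $q'-2q\phi'/\phi$, and
their sum is $\ell\le r\sqrt{d\,a'b'}$. The second term is therefore at most
$r\sqrt{dSE}\le dS+r^2E/4$. We conclude that
\[
\Bigl(1-d-\frac{\pi^2d^2}4\Bigr)S\le\frac{r^2}4\cE.
\]
The factor on the left exceeds $0.679$ because $d<0.211$. By
\eqref{eq:numbers}, $A(\br)S\le\frac{0.632}{0.679}\cE\le\frac{14}{15}\cE$.
\end{proof}

\section{Estimates for the remainder}\label{sec:remainder}

\subsection{Comparison with a trapezoid}

Let $a_0$ and $b_0$ be the averages of the one-sided derivatives of $a$ and of $b$
at $1/2$. Using the reflections $x\mapsto1-x$ and $y\mapsto r-y$, we assume from
now on that
\[
\sigma:=a_0-b_0\ge0,\qquad a_0+b_0\le0.
\]
We compare $\Omega$ with its supporting lines at $x=1/2$ through the quantities
\[
g=|a'-a_0|+|b'-b_0|,\qquad D=\br-h(1/2),\qquad
\Lambda=\int_{(0,1)}\phi^2\,d\nu.
\]
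Since $(a'-a_0)(b'-b_0)\le0$, we have $h'=-\sigma+g$ on $(0,1/2)$ and
$h'=-\sigma-g$ on $(1/2,1)$. Thus
\begin{equation}\label{eq:height}
\br-h(x)=D+\sigma(x-\tfrac12)+\left|\int_{1/2}^xg\right|.
\end{equation}
Write $\nu=\nu_-+\nu_+$, where $\nu_-$ is carried by $(0,1/2]$, $\nu_+$ is carried
by $[1/2,1)$, and an atom at $1/2$ is shared equally. Then $g(x)=\nu_-((x,1/2])$
for almost every $x<1/2$, and symmetrically on the right. Evaluating
\eqref{eq:height} at the endpoints gives
\begin{equation}\label{eq:omega}
\sigma\le2r,\qquad\int\hat y\,d\nu_\pm(y)\le\omega:=\br+\frac\sigma2.
\end{equation}

\begin{lemma}\label{lem:geometry}
The following statements hold.
\begin{enumerate}
\item[(i)] $D\ge\br-r+\frac49\sigma-\frac12\Lambda$.
\item[(ii)] If $a_0b_0>0$, then $|a_0|+|b_0|\le2\Lambda$.
\item[(iii)] $r-|\Omega|\le\sigma+2\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $[0,1/2]$, the function $y-\phi(y)^2/2$ is largest at
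$y=\arcsin(2/\pi)/(2\pi)$, where it is less than $0.053<1/18$. Hence
\[
\int_{1/18}^{1/2}g=\int(y-\tfrac1{18})_+\,d\nu_-(y)\le\frac\Lambda2.
\]
Now use \eqref{eq:height} at $x=1/18$, together with $h\le r$.

(ii) Here $a_0,b_0<0$. The minimum points of $a$ then lie in $[1/2,1]$, and the
maximum points of $b$ lie in $[0,1/2]$. As $d<1/4$, each of these sets meets
$(1/4,3/4)$. Thus $|a_0|+|b_0|\le\nu([1/4,3/4])\le2\Lambda$.

(iii) The supporting lines give $r\le h(1/2)+(|a_0|+|b_0|)/2$, and
$|a_0|+|b_0|\le\max\{\sigma,2\Lambda\}$ by (ii). Integrating \eqref{eq:height}
and using $\phi(y)\ge2\hat y$, we also get
$|\Omega|=h(1/2)-\frac12\int\hat y^2\,d\nu\ge h(1/2)-\Lambda/8$.
\end{proof}

The deviation $g$ is controlled by $\cE$, even though the slopes may be unbounded
at the endpoints.

\begin{lemma}\label{lem:curvature}
Let $z\in H_0^1(0,1)$ and $B=2\br+\omega$, so that $B<1.836$. Then
\begin{equation}\label{eq:curv1}
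\lambda^2\Lambda\le B\cE,\qquad
\esssup_{(0,1/2)}gz^2+\esssup_{(1/2,1)}gz^2\le B\cE.
\end{equation}
Moreover, for $f=z$ and for $f=\lambda\phi$,
\begin{equation}\label{eq:curv2}
\int_0^1gf^2\le\frac B4\cE,\qquad
\int_0^1g^2f^2\le\frac{B\omega}2\cE,\qquad
|\lambda|\int_0^1g|f|\le\frac B2\cE.
\end{equation}
\end{lemma}

\begin{proof}
We argue on the left half. The right half is symmetric, and the two
contributions add. Let $V_-=\frac12\int(z^2/h)\,d\nu_-$ and
$\Theta(y)=|z(y)|+\sqrt{yE_-}$. By \eqref{eq:omega} and $h\le\br$,
\[
T:=\int\Theta^2\,d\nu_-
\le\Bigl(\sqrt{2\br V_-}+\sqrt{\omega E_-}\Bigr)^2\le B(E_-+V_-).
\]
For $y\le1/2$, the inequality $\pi y\le\tan(\pi y)$ gives
$\int_0^y\phi^2\le y\phi(y)^2/2$. Also $|\lambda|\phi(y)\le\Theta(y)$, by
\eqref{eq:two-point} for the pair of points $y,1/2$. Using \eqref{eq:two-point}
again for $f=z$, we find in both cases
\[
\sup_{(0,y)}|f|\le\Theta(y),\qquad\int_0^yf^2\le\frac y2\Theta(y)^2.
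\]
Since $g(x)=\nu_-((x,1/2])$, it follows that $\lambda^2\int\phi^2d\nu_-\le T$ and
$gz^2\le T$. By Fubini's theorem and $2y|\lambda|\le\Theta(y)$,
\[
\int_0^{1/2}gf^2\le\int\frac y2\Theta^2\,d\nu_-\le\frac T4,\qquad
|\lambda|\int_0^{1/2}g|f|\le\int|\lambda|y\Theta\,d\nu_-\le\frac T2.
\]
Finally, Minkowski's integral inequality gives
\[
\norm{gf}_{L^2(0,1/2)}\le\int\sqrt{y/2}\,\Theta\,d\nu_-\le\sqrt{\omega T/2}.
\qedhere
\]
\end{proof}

\subsection{Reduction to small slopes}

The correction in \eqref{eq:Gs} is needed only when $\cG(0)$ is small or negative.
We show that this forces $\Omega$ to be close to a trapezoid of small slope. Set
$c_0=10^{-5}$.

\begin{lemma}\label{lem:reduction}
Suppose that $z\in H_0^1(0,1)$ satisfies
\begin{equation}\label{eq:bad}
\cG(0)<c_0(\cE+\lambda^2\sigma^2).
\end{equation}
Then $\lambda\ne0$ and
\begin{equation}\label{eq:apriori}
0<\sigma<\frac1{20},\qquad\cE\le\frac{\lambda^2\sigma}{21},\qquad
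D\ge\br-r+\frac25\sigma,\qquad a_0\ge0,\qquad b_0\le-\frac\sigma2.
\end{equation}
\end{lemma}

\begin{proof}
Up to null sets, $\{h'>0\}$ and $\{h'<0\}$ are intervals on which $h$ is monotone.
By \eqref{eq:K}, the integral of $K_-(h)|h'|$ over each of them is at most $k_0$.
The first interval lies in $(0,1/2)$, and $h'\le g$ there. On the second,
$|h'|\le\sigma+g\mathbf 1_{(1/2,1)}$. Hence \eqref{eq:curv1} gives
\begin{equation}\label{eq:negative}
\int_{\{h'>0\}}K_-(h)h'^2z^2\le k_0B\cE,\qquad
\int_0^1K_-(h)h'^2z^2\le k_0\bigl(\sigma\max z^2+B\cE\bigr).
\end{equation}
By \eqref{eq:sup} and $\sigma<0.918$, the last expression is at most
$k_0(1.16\lambda^2\sigma+2.91\cE)$. Combining this with \eqref{eq:shear} and
\eqref{eq:bad}, we obtain
\[
0.059\,\cE<0.0027\lambda^2\sigma.
\]
Thus $\lambda\ne0$, $\sigma>0$ and $\cE\le\lambda^2\sigma/21$. By homogeneity we
may take $\lambda=1$. Then $\Lambda<0.088\sigma$ by \eqref{eq:curv1}, and
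Lemma~\ref{lem:geometry}(i) gives the bound for $D$. Since
$2\Lambda<\sigma\le|a_0|+|b_0|$, Lemma~\ref{lem:geometry}(ii) shows that
$a_0b_0\le0$. With our normalization, this gives $a_0\ge0$ and
$b_0\le-\sigma/2$.

Suppose now that $\sigma\ge1/20$. Then $\delta\le5.76\sigma$, while
$18D\ge7.2\sigma$. By \eqref{eq:K} and \eqref{eq:height},
\[
K(h)\ge1.44\sigma+18\sigma(x-\tfrac12).
\]
We have $h'^2\ge\sigma^2$ on $(1/2,1)$, and $h'^2\le\sigma^2$ on
$(0,1/2)\cap\{h'\le0\}$. Using the first estimate in \eqref{eq:negative} on the
remaining set, we get
\[
\int_0^1K(h)h'^2z^2\ge-k_0B\cE
+\sigma^3\left(1.44\int_{1/2}^1z^2+18\int_0^1(x-\tfrac12)z^2\right).
\]
By \eqref{eq:zeta}, $\norm\zeta^2\le\sigma/(63\pi^2)<0.04^2$. Therefore
$\int_{1/2}^1z^2\ge0.46^2$, and \eqref{eq:moment} shows that the bracket is at
least $1.44\cdot0.46^2-18\cdot0.28\cdot0.04>0.1$. Now \eqref{eq:shear} gives
$\cG(0)\ge0.06\,\cE+\sigma^2/200$, which contradicts \eqref{eq:bad}.
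\end{proof}

\subsection{The estimate for small slopes}

\begin{lemma}\label{lem:small}
If $z\in H_0^1(0,1)$, $\lambda\ne0$ and \eqref{eq:apriori} holds, then
\[
\cG(-\lambda\sigma)\ge\frac14\cE
+\lambda^2\sigma^2\Bigl(D+\frac{\cC(\br)}{2\br^2}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$. From \eqref{eq:apriori} and \eqref{eq:zeta},
\[
\sigma\le\tfrac52D,\qquad\norm\zeta<0.009,\qquad
0.487<\norm z^2\le\tfrac12+1.43\norm\zeta,\qquad\norm z<0.72.
\]
Put $\tau=\sigma+g$. Since $|a_0|+|b_0|=\sigma$, we have $|a'|+|b'|\le\tau$. As
$B<1.44$ and $\omega<1/2$, \eqref{eq:curv2} gives, for $f=z$ and $f=\phi$,
\begin{equation}\label{eq:g}
\int_0^1gf^2\le0.36\,\cE,\qquad\int_0^1g|f|\le0.72\,\cE,\qquad
\int_0^1(\tau^2-\sigma^2)f^2\le0.4\,\cE.
\end{equation}
We estimate the three terms of \eqref{eq:Gs} in turn.

\smallskip
\emph{Step 1: the constant term.} The inequality $(a'-a_0)(b'-b_0)\le0$ implies
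$-a'b'\ge a_0|b_0|-\sigma g$. Since $\pi^2\le A(h)\le12.1$ and
$|b_0|\ge\sigma/2$,
\[
-\int_0^1A(h)a'b'z^2\ge2a_0\sigma-0.22\,\cE.
\]
Next, $|h'|\le\tau$ and \eqref{eq:g} give
\[
\delta\int_0^1h'^2z^2\le\frac\delta2\sigma^2+0.42\sigma^2\norm\zeta+0.12\,\cE.
\]
Let $l(x)=D+\sigma(x-\frac12)$, so that $\br-h\ge l_+$ by \eqref{eq:height}. On
the right half, $h'^2\ge\sigma^2$. On the left half,
$h'^2\ge\sigma^2-2\sigma g$ and $l_+\le D$. Thus
$(\br-h)h'^2\ge\sigma^2l-2\sigma Dg$ almost everywhere. By \eqref{eq:moment},
\eqref{eq:g} and $\cE\le\sigma/21$,
\[
\int_0^1(\br-h)h'^2z^2
\ge\Bigl(0.487-\frac52\cdot0.28\cdot0.009-\frac{0.72}{21}\Bigr)D\sigma^2
\ge0.44D\sigma^2.
\]
Inserting these bounds and \eqref{eq:K} into \eqref{eq:G0}, we obtain
\begin{equation}\label{eq:step1}
\cG(0)\ge0.66\,\cE+\Bigl(7.9D-\frac\delta2\Bigr)\sigma^2+2a_0\sigma
-0.42\sigma^2\norm\zeta.
\end{equation}

\smallskip
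\emph{Step 2: the linear term.} Let $\theta_0=(1-t)a_0+tb_0=a_0-\sigma t$. By
\eqref{eq:affine}, for $\eta\le\br$,
\[
\norm{\theta_0}_\eta\le2\sigma,\qquad\norm{\theta-\theta_0}_\eta\le2g,\qquad
\norm\theta_\eta\le2\tau.
\]
Write $\int_0^1z\ip\theta\xi_h=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int_0^1\phi\ip{\theta_0}{\br\,\Gamma_x}_{\br},&
I_2&=\int_0^1\phi\bigl(\ip{\theta_0}{h\Gamma_x}_h
-\ip{\theta_0}{\br\,\Gamma_x}_{\br}\bigr),\\
I_3&=\int_0^1\ip{\zeta\theta_0+z(\theta-\theta_0)}{h\Gamma_x}_h,&
I_4&=\int_0^1z\ip\theta{\xi_1}_h.
\end{align*}
By \eqref{eq:N} and $a_0\ge0$,
\[
I_1\le-\sigma N+a_0\sqrt{A(\br)}\,\norm\phi\norm P\le-\sigma N+a_0.
\]
For each $n$, the function $\eta\mapsto\eta/(n^2-\eta^2)$ is increasing and convex
on $(0,1)$. Its logarithmic derivative at $\br$ is at most
$(1+\br^2)/(\br(1-\br^2))<3.4$. Comparing the two inner products in $I_2$ term by
term, we get $|I_2|\le6.8\sigma\int_0^1(\br-h)\phi P$. We insert
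\eqref{eq:height}. The term $\sigma(x-\frac12)$ contributes nothing, by symmetry,
and $\phi(x)|\int_{1/2}^xg|\le\int_0^1g\phi$. Hence
\[
|I_2|\le6.8\sigma\Bigl(\frac D{\sqrt2}\norm P+0.72\cdot0.38\,\cE\Bigr)
\le5\sigma D\norm P+0.1\,\cE.
\]
For the other two terms, we use \eqref{eq:xi}, \eqref{eq:g} and the pointwise
bounds of Lemma~\ref{lem:stream}:
\begin{align*}
|I_3|&\le2\sigma\norm\zeta\norm P+1.6\int_0^1g|z|
\le0.76\sigma\norm\zeta+1.2\,\cE,\\
|I_4|&\le\frac83\int_0^1\tau^2|z|Q
\le\frac83\bigl(0.72\sigma^2\norm Q+2.02\cdot0.4\,\cE\bigr)
\le5\sigma D\norm Q+2.2\,\cE.
\end{align*}
Since $\norm P+\norm Q\le\sqrt{2N}<0.54$ and $\sigma<1/20$, it follows that
\begin{equation}\label{eq:step2}
-2\sigma\int_0^1z\ip\theta\xi_h
\ge(2N-5.4D)\sigma^2-2a_0\sigma-1.52\sigma^2\norm\zeta-0.35\,\cE.
\end{equation}

\smallskip
\emph{Step 3: the quadratic term.} Lemma~\ref{lem:stream}, \eqref{eq:g} and
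$\cE\le\sigma/21$ give
\begin{align*}
\int_0^1\tau PQ&\le\tfrac12\sigma N+0.8\cdot2.02\cdot0.72\,\cE\le0.13\sigma,\\
\int_0^1\tau^2Q^2&\le\sigma^2N+2.02^2\cdot0.4\,\cE\le0.09\sigma.
\end{align*}
Therefore, by \eqref{eq:xi},
\begin{equation}\label{eq:step3}
\int_0^1\bigl(\norm\xi_h^2+Q^2\bigr)
\le N+\Bigl(\frac83\cdot0.13+\frac{16}9\cdot0.09\Bigr)\sigma\le N+1.3D.
\end{equation}

Substituting \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} into
\eqref{eq:Gs}, we arrive at
\[
\cG(-\sigma)\ge0.31\,\cE+\Bigl(N-\frac\delta2+1.2D\Bigr)\sigma^2
-2\sigma^2\norm\zeta.
\]
Finally,
$2\sigma^2\norm\zeta\le\sigma^4+\norm\zeta^2\le\frac18D\sigma^2+0.04\,\cE$, and
$N-\delta/2=\cC(\br)/(2\br^2)$ by \eqref{eq:N}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:quant}}\label{sec:proof}

Let $\Omega$ be admissible, and let $u$ be an eigenfunction for $\mu_1(\Omega)$ with
$\int_\Omega u^2=1$ and normalized flux $z$. We claim that
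\begin{equation}\label{eq:master}
\frac{\mu_1(\Omega)}{\pi^2}-1\ge c_0\cE
+\lambda^2\sigma^2\Bigl(c_0(\br-r+\sigma)+\frac{\cC(\br)}{2\br^2}\Bigr).
\end{equation}
If \eqref{eq:bad} fails, this follows from Lemma~\ref{lem:transverse} with $s=0$,
because $\br-r+\sigma\le\br+r<1$ and $\cC(\br)\le0$. If \eqref{eq:bad} holds, it
follows from Lemma~\ref{lem:transverse} with $s=-\lambda\sigma$ and
Lemmas~\ref{lem:reduction} and~\ref{lem:small}.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We normalize $R$ to be $R_r$. By Lemma~\ref{lem:contact}, $\Omega$ is admissible
whenever $r\le\br$.

To prove \eqref{eq:below}, take $\br=r_*$. We establish the inequality for all
admissible domains. If $r<1/4$, we stretch $\Omega$ vertically to height $1/4$.
This preserves admissibility and $\eps$, does not increase $\mu_1$, and changes
$r_*-r$ by a bounded factor. So we may assume that $r\ge1/4$. Put
\[
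\mathcal D=\Lambda+\sigma^2(r_*-r+\sigma).
\]
By \eqref{eq:omega}, $\Lambda\le2\pi\omega<6$, and so $\mathcal D<7$. We have
$\cE\ge E$, and $\cE\ge\lambda^2\Lambda/2$ by \eqref{eq:curv1}. Since
$\cC(r_*)=0$, \eqref{eq:master} gives
\[
\mu_1(\Omega)-\pi^2\ge c\,\mathcal D\,(\lambda^2+E)\ge c\,\mathcal DM,
\]
where we used $M\le C\norm{z'}^2\le C(\lambda^2+E)$, a consequence of
\eqref{eq:zeta}. If $\mu_1(\Omega)\le2\pi^2$, the Poincar\'e inequality on the
sections gives $\int_\Omega w^2\le2r^2\le1/2$. Then $M\ge1/2$ by
\eqref{eq:pairing}, and $\mu_1(\Omega)-\pi^2\ge c\,\mathcal D$. The last
inequality is trivial if $\mu_1(\Omega)>2\pi^2$. By
Lemma~\ref{lem:geometry}(iii), $\eps/4\le\sigma+2\Lambda$, so either
$\sigma\ge\eps/8$ or $\Lambda\ge\eps/16$. In both cases
$\mathcal D\ge c\,\eps^2(r_*-r+\eps)$, which proves \eqref{eq:below}.

For \eqref{eq:above}, the case $r>r_1$ is trivial once $C$ is large. If
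$r_*<r\le r_1$, take $\br=r$. Then $\cC(r)/(2r^2)\ge-C(r-r_*)$, and
$\lambda^2\le\norm{z'}^2\le M\le1$ by \eqref{eq:flux-identity} and
\eqref{eq:pairing}. Hence \eqref{eq:master} yields
\[
\frac{\mu_1(\Omega)}{\pi^2}-1
\ge\inf_{\sigma\ge0}\sigma^2\bigl(c_0\sigma-C(r-r_*)\bigr)\ge-C(r-r_*)^3.
\]

It remains to prove the reverse inequalities. We apply
Proposition~\ref{prop:trapezoids} to $\Omega_{r,s}$, for which $\eps=s/2$. If
$1/4\le r\le r_*$, then $\cC(r)\le C(r_*-r)$, and so
$\mu_1(\Omega_{r,s})\le\pi^2+C\eps^2(r_*-r+\eps)$ for small $s$. If
$r_*<r\le r_1$, then $\cC(r)\le-c(r-r_*)$. Taking $s$ to be a small fixed
multiple of $r-r_*$ gives
\begin{equation}\label{eq:fail}
\mu_1(\Omega_{r,s})\le\pi^2-c(r-r_*)^3.
\end{equation}
If $r_1<r\le1$, then $\Omega_{r,s}$ is a vertical stretch of $\Omega_{r_1,s}$.
Thus \eqref{eq:fail} persists with a smaller constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
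The inequality follows from \eqref{eq:below}. Equality forces $\eps=0$, which for
an open convex set means that $\Omega=\Int R$. The counterexamples for
$r_*<r\le1$ are given by \eqref{eq:fail}.
\end{proof}

\appendix
\section{Optimality of the estimates}

The computation below is that of \cite[Appendix A]{LSW26}, recorded with a
remainder that is uniform in $r$.

\begin{proposition}\label{prop:trapezoids}
For $0<r\le1$ and $0<s<1$, the rectangle $R_r$ is a minimum-area enclosing
rectangle of $\Omega_{r,s}$. There is $s_0>0$ such that
\[
\mu_1(\Omega_{r,s})\le\pi^2+\cC(r)s^2+Cs^3
\qquad\text{for }\tfrac14\le r\le r_1,\ 0<s\le s_0.
\]
\end{proposition}

\begin{proof}
The closure of $\Omega_{r,s}$ contains a triangle of area $r/2$. No triangle fills
more than half of a rectangle, so the first assertion follows.

Let $\Psi(x)=\sqrt2\cos(\pi x)$ and $\omega_k=\pi\sqrt{4k^2-1}$. With $p_j$ as in
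\eqref{eq:pj}, define
\[
\chi=\sqrt2\,\pi r\left(p_0\frac{\cos(\pi y)}{\pi\sin(\pi r)}
-\sum_{k\ge1}\sqrt2\,p_{2k}\cos(2k\pi x)
\frac{\cosh(\omega_ky)}{\omega_k\sinh(\omega_kr)}\right).
\]
The series converges in $C^1(R_r)$, with bounds that are uniform for
$1/4\le r\le r_1$. Each term solves the equation $-\Delta v=\pi^2v$. The normal
derivative of $\chi$ equals $r\Psi'$ on the top of $R_r$ and vanishes on the other
sides. Put
\[
\mathfrak q_s(u,v)=\int_{\Omega_{r,s}}(\nabla u\cdot\nabla v-\pi^2uv),
\qquad 0\le s<1.
\]
For $v\in C^1(R_r)$, Green's formula gives
\[
\mathfrak q_0(\chi,v)=r\int_0^1\Psi'(x)v(x,r)\,dx,\qquad
\mathfrak q_s(\Psi,v)=rs\int_0^1\Psi'(x)v(x,r(1-sx))\,dx.
\]
In particular $\mathfrak q_s(\Psi,\Psi)=0$, and Parseval's identity shows that
$\mathfrak q_0(\chi,\chi)=-r\cC(r)$. For $v=\chi$ and $v=1$, we also have
\[
\mathfrak q_s(\Psi,v)=s\,\mathfrak q_0(\chi,v)+O(s^2),\qquad
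\mathfrak q_s(\chi,v)=\mathfrak q_0(\chi,v)+O(s).
\]
Hence $u=\Psi-s\chi$ satisfies
\[
\mathfrak q_s(u,u)=r\cC(r)s^2+O(s^3),\qquad
-\pi^2\int_{\Omega_{r,s}}u=\mathfrak q_s(u,1)=O(s^2),\qquad
\int_{\Omega_{r,s}}u^2=r+O(s).
\]
Subtracting the mean from $u$ changes the first and third quantities by $O(s^4)$.
The resulting test function has Rayleigh quotient $\pi^2+\cC(r)s^2+O(s^3)$.
\end{proof}

\end{document}
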